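\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the weak-disorder limit for directed polymers\\ on critical hierarchical graphs with vertex disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Clark and Lochridge's limit theorem for the partition function of a directed polymer on diamond graphs with vertex disorder, in the critical case where the branching and segmenting numbers agree. The argument includes the construction of the limit laws, their uniqueness, and the asymptotics of their moments. It rests on one Taylor expansion for the variance map, an induction on cumulants, and a one-step contraction for characteristic functions. No result about the model with edge disorder is used.
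\end{abstract}

\section{Introduction}

A \textit{directed polymer in a random environment} is a random path whose law is reweighted by random impurities encountered along the way. The total weight of all paths is the \textit{partition function}. For some of these models, an arbitrarily weak coupling to the impurities changes the behavior of long polymers. One may then let the inverse temperature vanish as the system grows and look for a nontrivial limit law of the partition function. Alberts, Khanin, and Quastel~\cite{AKQ} found such a limit for the lattice polymer in one spatial dimension, and Caravenna, Sun, and Zygouras~\cite{CSZ} constructed a measure-valued limit in the critical window of the two-dimensional model.

\textit{Diamond hierarchical graphs} are built recursively from a branching number $b$ and a segmenting number $s$. Lacoin and Moreno's study~\cite{LM} of polymers on these graphs shows that the case $b=s$ plays the role of dimension two. In the article~\cite{ACK}, Alberts, Clark, and Koci\'c proved a weak-disorder limit theorem for $b<s$ and located the critical scaling for $b=s$ to leading order.

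The limit theorem for $b=s$ was reached in three stages. For disorder placed on the edges, Clark~\cite{Clark1} constructed the limiting variance and higher moments. These moments grow too quickly for the method of moments, and in~\cite{Clark2} he obtained convergence in law through Wasserstein estimates for arrays of random variables and a perturbative form of Stein's method. Clark and Lochridge~\cite{CL} then treated disorder placed on the vertices. They remove the first $\lfloor\log n\rfloor$ generations of vertices from the $n^{\rm th}$ graph, bound the resulting $L^2$ error, and verify by a delicate variance analysis that the theorem of~\cite{Clark2} applies to what remains.

The purpose of this article is to prove the whole of \cite[Theorem 2.3]{CL} directly from the recursion for the partition function, without using any result of~\cite{Clark1,Clark2,CL}. There are three simplifications.
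\begin{itemize}
\item Between laws near $1$ that have the same mean and variance, one step of the recursion contracts a Fourier distance by a factor close to $1/b$. This identifies all subsequential limits. It replaces the Stein and Wasserstein analysis, and no vertices have to be removed.
\item In an explicit coordinate, the variance map is a translation by $1$, with an error bounded by a multiple of the increment of the variance. The errors therefore telescope, and the estimate remains valid until the variance is of order one. The same computation constructs the limiting variance function, and no intermediate scale $\log n$ appears.
\item A single bound on cumulants provides both the uniform integrability needed to pass to the limit and the moment asymptotics of the limit laws.
\end{itemize}

The tools have precedents. Fourier distances of the kind we use come from Gabetta, Toscani, and Wennberg~\cite{GTW}; see Ott~\cite{Ott} for a proof of the central limit theorem by contraction in the same distance. Contracting in a metric of order three after matching two moments is a standard form of the contraction method~\cite{NR}. Our contraction comes from Lindeberg replacement, which also underlies~\cite{CSZ} and Tsai's characterization of the stochastic heat flow~\cite{Tsai}; the plan of characterizing subsequential limits by a composition rule and a few moments parallels Tsai's. The coordinate for the variance is an approximate Fatou coordinate, as in the theory of parabolic implosion~\cite{Lavaurs,AB}. Its three terms correspond to the arctangent substitution of~\cite{ACK,CL} and the two telescoping corrections in \cite[Section 4.1]{CL}, and the reciprocal of the variance is already used in~\cite{Clark1}. Finally, our formula for the cumulants of a product is a case of that of Leonov and Shiryaev~\cite{LS}, and the induction built on it is a cumulant version of the moment inductions in~\cite{Clark1,CL}. We prove each of these ingredients in the form needed.

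Section~\ref{SecSetup} defines the model and states the result, Theorem~\ref{ThmMain}. In Section~\ref{SecProof} we deduce the theorem from three lemmas, whose proofs make up Section~\ref{SecLemmas}.

\section{The model and a statement of the limit theorem}\label{SecSetup}

Throughout, $b=s\in\{2,3,\ldots\}$ is fixed and omitted from the notation, and $\N_0:=\{0,1,2,\ldots\}$.

\subsection{The diamond graphs and the partition function}

The graph $D_0$ is a single edge joining two roots. The graph $D_1$ joins the roots by $b$ parallel branches, each made of $b$ edges in series, and $D_{k+1}$ is obtained by putting a copy of $D_k$ in place of every edge of $D_1$. Let $\Gamma_k$ be the set of directed (that is, shortest) paths from the first root of $D_k$ to the second.

The non-root vertices $a$ carry independent copies $\omega_a$ of a random variable $\omega$ with mean zero, variance one, and $\lambda(\beta):=\log\E[e^{\beta\omega}]<\infty$ for all $\beta\geq0$. The third moment $\tau:=\E[\omega^3]$ enters the scaling below and is understood to be finite. The partition function is
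\[
W_k(\beta)\,:=\,\frac1{|\Gamma_k|}\sum_{p\in\Gamma_k}\prod_{a\in p}e^{\beta\omega_a-\lambda(\beta)}\,,
\]
where the product runs over the non-root vertices of $p$. Thus $W_0(\beta)=1$, and $W_k(\beta)$ is nonnegative with mean one. Put $\xi:=e^{\beta\omega-\lambda(\beta)}$ and $V:=\Var(\xi)$. Sorting paths by their branch in $D_1$ gives
\begin{equation}\label{Rec}
W_{k+1}(\beta)\,\stackrel{d}{=}\,\frac1b\sum_{1\leq i\leq b}\ \prod_{1\leq j\leq b}W_k^{(i,j)}(\beta)\prod_{1\leq \ell\leq b-1}\xi^{(i,\ell)}\,,
\end{equation}
in which superscripts denote copies and all the variables on the right are independent. Hence the variances $\varrho_k(\beta):=\Var(W_k(\beta))$ start from $0$ and obey
\begin{equation}\label{VarRec}
\varrho_{k+1}(\beta)=M_V\big(\varrho_k(\beta)\big)\,,\qquad M_V(x):=\frac1b\Big[(1+x)^b(1+V)^{b-1}-1\Big]\,.
\end{equation}
They are nondecreasing in $k$, since $M_V(x)\geq x$ for $x\geq0$. We write $M:=M_0$.

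\subsection{The inverse temperature scaling}

Define the constants
\[
\kappa^2:=\frac2{b-1}\,,\qquad \widehat\kappa:=\frac{\pi\sqrt b}{\sqrt2\,(b-1)}\,,\qquad \eta:=\frac{b+1}{3(b-1)}\,,\qquad \varsigma:=\Big(\log\frac\pi2+2\Big)\eta\,.
\]
For $r\in\R$, let $(\beta_{n,r})_n$ be any positive sequence such that, as $n\uparrow\infty$,
\begin{equation}\label{Beta}
\beta_{n,r}\,=\,\frac{\widehat\kappa}n\bigg(1+\frac{\eta\log n}n+\frac{r-\varsigma-\widehat\kappa\frac\tau2}n\bigg)+o\Big(\frac1{n^2}\Big)\,.
\end{equation}
By dominated convergence, $\E[e^{\beta\omega}]=1+\frac12\beta^2+\frac\tau6\beta^3+o(\beta^3)$ as $\beta\downarrow0$. It follows that every positive integer moment of $\xi$ tends to $1$ and that $V=\beta^2+\tau\beta^3+o(\beta^3)$. So at $\beta=\beta_{n,r}$ we have
\begin{equation}\label{VScale}
\frac{\widehat\kappa}{\sqrt V}\,=\,\frac{\widehat\kappa}{\beta_{n,r}}-\frac{\widehat\kappa\tau}2+o(1)\,=\,n-\eta\log n-r+\varsigma+o(1)\,.
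\end{equation}

\subsection{Main result}

\begin{theorem}[Clark and Lochridge]\label{ThmMain}
For each $r\in\R$ and each sequence of the form~\eqref{Beta},
\[
W_n(\beta_{n,r})\ \Longrightarrow\ \W_r\qquad\text{as }n\uparrow\infty\,.
\]
Here $\{\W_r\}_{r\in\R}$ is the only family of laws on $\R$ with the following properties, in which $X_r$ denotes a random variable with law $\W_r$.
\begin{enumerate}[(I)]
\item $\E[X_r]=1$ and $\Var(X_r)=R(r)$, where $R:\R\to(0,\infty)$ satisfies
\begin{equation}\label{RProp}
\begin{aligned}
R(r+1)&=M\big(R(r)\big)&&\text{for all }r\,,\\
R(r)&=\frac{\kappa^2}{-r}\bigg(1+\frac{\eta\log(-r)}{-r}\bigg)+O\bigg(\frac{\log^2(-r)}{|r|^3}\bigg)&&\text{as }r\downarrow-\infty\,.
\end{aligned}
\end{equation}
\item For every integer $m\geq3$, the moment $\E[(X_r-1)^m]$ is finite for all $r$. It is asymptotic to a positive multiple of $(-r)^{-\lceil m/2\rceil}$ as $r\downarrow-\infty$, and it tends to $\infty$ as $r\uparrow\infty$.
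\item $\sqrt{-r}\,(X_r-1)\Longrightarrow\mathcal N(0,\kappa^2)$ as $r\downarrow-\infty$.
\item For independent copies $X_r^{(i,j)}$ of $X_r$, the variable $\frac1b\sum_{1\leq i\leq b}\prod_{1\leq j\leq b}X_r^{(i,j)}$ has law $\W_{r+1}$.
\end{enumerate}
\end{theorem}

The proof also gives the constants in (II); see~\eqref{Moments}.

\section{The $\boldsymbol{\T}$ map, three lemmas, and a proof of the limit theorem}\label{SecProof}

\subsection{Variance and cumulants}

The first lemma describes the variance at a fixed number of steps before the end of the recursion.

\begin{lemma}\label{LemVar}
Exactly one function $R:\R\to(0,\infty)$ satisfies~\eqref{RProp}, and it tends to $\infty$ as $r\uparrow\infty$. For all $r\in\R$ and $j\in\N_0$,
\[
\lim_{n\to\infty}\varrho_{n-j}(\beta_{n,r})\,=\,R(r-j)\,.
\]
\end{lemma}

The \textit{cumulants} $c_m(X)$ of a random variable $X$ are defined recursively by
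\begin{equation}\label{Cumulant}
\E[X^m]=\sum_{\sigma}c_\sigma(X)\,,\qquad c_\sigma(X):=\prod_{B\in\sigma}c_{|B|}(X)\,,
\end{equation}
where $\sigma$ runs over the partitions of $\{1,\ldots,m\}$. In particular, $c_1$ is the mean and $c_2$ the variance. Recall that $c_m$ is additive over independent summands and homogeneous of degree $m$. The second lemma says that the variance controls the higher cumulants.

\begin{lemma}\label{LemCum}
There are positive constants $C_2,C_3,\ldots$ and $\delta_2\geq\delta_3\geq\cdots$ with the following property. Given $m\geq2$ and $\delta\in(0,\delta_m]$, there is a $\beta_0>0$ such that
\[
\big|c_m\big(W_k(\beta)\big)\big|\,\leq\,C_m\delta^{m-1}
\]
for all $\beta\in[0,\beta_0]$ and $k\in\N_0$ satisfying $\varrho_k(\beta)\leq\delta$.
\end{lemma}

\subsection{Backward orbits of the $\boldsymbol{\T}$ map}

For a real random variable $X$ with independent copies $X^{(i,j)}$, set
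\[
\T X\,:=\,\frac1b\sum_{1\leq i\leq b}\ \prod_{1\leq j\leq b}X^{(i,j)}\,.
\]
Only the law of $\T X$ will matter. If $X$ has mean one and variance $x$, then $\T X$ has mean one and variance $M(x)$. By independence, $\T$ preserves the finiteness of each absolute moment.

\begin{definition}
A sequence $(Y_j)_{j\in\N_0}$ of real random variables is a \textit{backward orbit with parameter $r$} if $\E|Y_j|^3\to1$ as $j\uparrow\infty$ and, for every $j$,
\[
Y_j\stackrel d=\T Y_{j+1}\,,\qquad \E[Y_j]=1\,,\qquad \Var(Y_j)=R(r-j)\,.
\]
\end{definition}

\begin{lemma}\label{LemUnique}
If $(Y_j)$ and $(Y_j')$ are backward orbits with the same parameter, then $Y_j\stackrel d=Y_j'$ for all $j$.
\end{lemma}

\subsection{Proof of Theorem~\ref{ThmMain}}

\begin{proof}
\textit{(A) Convergence and properties (I) and (IV):} Fix $r$. The variables $W_{n-j}(\beta_{n,r})$ are nonnegative with mean one, hence tight. By diagonal extraction, every subsequence in $n$ has a further subsequence along which
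\[
W_{n-j}(\beta_{n,r})\ \Longrightarrow\ Y_j\geq0\qquad\text{for every }j\in\N_0\,.
\]
Since $\xi\to1$ in probability, \eqref{Rec} gives $Y_j\stackrel d=\T Y_{j+1}$.

Let $m\geq2$, and suppose that $2R(r-j)\leq\delta_{m+1}$, as holds for all large $j$. Lemma~\ref{LemVar} and Lemma~\ref{LemCum} with $\delta=2R(r-j)$ bound the first $m+1$ cumulants of $W_{n-j}(\beta_{n,r})$, and so its $(m+1)^{\rm th}$ moment, uniformly in large $n$. The first $m$ moments therefore pass to the limit, and
\begin{equation}\label{Limit}
\E[Y_j]=1\,,\qquad\Var(Y_j)=R(r-j)\,,\qquad|c_m(Y_j)|\leq C_m\big(2R(r-j)\big)^{m-1}\,.
\end{equation}
Applying $\T$ finitely many times extends the two equalities and the finiteness of $\E[Y_j^m]$ to all $j$. Moreover, $\E[Y_j^3]=1+3c_2(Y_j)+c_3(Y_j)\to1$. Thus $(Y_j)$ is a backward orbit with parameter $r$.

By Lemma~\ref{LemUnique}, the law of $Y_0$ depends only on $r$, and we call it $\W_r$. All subsequential limits agree, so $W_n(\beta_{n,r})\Longrightarrow\W_r$. This law satisfies (I) and has finite moments of all orders. The shifted sequence $(Y_{j+1})_j$ is a backward orbit with parameter $r-1$, so $Y_1$ has law $\W_{r-1}$. This proves (IV).

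\medskip
\noindent\textit{(B) Properties (II) and (III):} Taking $j=0$ in~\eqref{Limit} shows that, for each $m\geq2$,
\begin{equation}\label{CumLimit}
c_m(X_r)=O\big(R(r)^{m-1}\big)\qquad\text{as }r\downarrow-\infty\,.
\end{equation}
We need the leading coefficient only for $m=3$. A mean-one variable $X$ has $c_3(X)=\E[X^3]-3\E[X^2]+2$. Applying this to one branch in (IV), and writing $R=R(r)$, we get
\[
c_3(X_{r+1})=\frac{\big(1+3R+c_3(X_r)\big)^b-3(1+R)^b+2}{b^2}=\frac{c_3(X_r)}b+3\Big(1-\frac1b\Big)R^2+O(R^3)\,.
\]
As $r\downarrow-\infty$ we have $R(r+1)\sim R(r)$, so $e(r):=c_3(X_r)/R(r)^2-3$ satisfies $e(r+1)=e(r)/b+o(1)$. The number $\limsup_{r\downarrow-\infty}|e(r)|$ is finite by~\eqref{CumLimit} and is at most $1/b$ times itself. Hence $c_3(X_r)\sim3R(r)^2$.

By~\eqref{Cumulant}, $\E[(X_r-1)^m]$ is the sum of $c_\sigma(X_r)$ over the partitions $\sigma$ without singletons. A partition with $|\sigma|$ blocks contributes $O(R^{m-|\sigma|})$, so the leading terms have $\lfloor m/2\rfloor$ blocks. These are the pairings when $m$ is even, and the partitions into pairs and one triple when $m$ is odd. Counting them, with the convention $(-1)!!=1$, gives
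\begin{equation}\label{Moments}
\E\big[(X_r-1)^m\big]\,\sim\,
\begin{cases}
(m-1)!!\;R(r)^{m/2}& m\geq2\text{ even},\\[2pt]
3\binom m3(m-4)!!\;R(r)^{(m+1)/2}& m\geq3\text{ odd},
\end{cases}
\qquad\text{as }r\downarrow-\infty\,.
\end{equation}
Since $R(r)\sim\kappa^2/(-r)$, this is the decay claimed in (II). It also shows that the moments of $\sqrt{-r}\,(X_r-1)$ converge to those of $\mathcal N(0,\kappa^2)$, which proves (III). To complete (II), note that $X_r\geq0$, and so
\[
\E\big[(X_r-1)^m\big]\,\geq\,\E|X_r-1|^m-2\,\geq\,R(r)^{m/2}-2\,\longrightarrow\,\infty\qquad\text{as }r\uparrow\infty\,.
\]

\noindent\textit{(C) Uniqueness:} Suppose that the laws of $\{X_r'\}_{r\in\R}$ also satisfy (I)--(IV). Their variance function is $R$ by Lemma~\ref{LemVar}, and (II) gives $X_r'\to1$ in $L^4$ as $r\downarrow-\infty$. Thus $(X'_{r-j})_j$ is a backward orbit with parameter $r$, and $X_r'$ has law $\W_r$ by Lemma~\ref{LemUnique}.
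\end{proof}

\section{Proofs of the three lemmas}\label{SecLemmas}

\subsection{Proof of Lemma~\ref{LemVar}}

\begin{proof}
All constants in $O(\cdot)$ terms below depend only on $b$.

\medskip
\noindent\textit{(A) A coordinate in which the variance map is almost a translation:} Put
\[
\epsilon:=\frac{\pi\sqrt V}{2\widehat\kappa}\,,\qquad q:=z^2+\epsilon^2\,,\qquad h:=\kappa^{-2}M_V(\kappa^2z)-z\,.
\]
Thus $h$ is the one-step increment of the rescaled variance $z$. Define
\[
\Phi_\epsilon(z)\,:=\,\frac1\epsilon\Big(\arctan\frac z\epsilon-\frac\pi2\Big)+\frac\eta2\log(z^2+\epsilon^2)+\frac{2\eta\epsilon^2}{z^2+\epsilon^2}\,.
\]
We claim that
\begin{equation}\label{Step}
\Phi_\epsilon(z+h)-\Phi_\epsilon(z)\,=\,1+O(h)\qquad\text{for }0\leq z\leq1\text{ and }0<\epsilon\leq1\,.
\end{equation}
By~\eqref{VarRec}, $h$ is a polynomial in $(z,\epsilon)$ with nonnegative coefficients. Since $\epsilon^2=\frac{(b-1)^2}{2b}V$, its terms of degree at most three are given by
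\[
h\,=\,z^2+\epsilon^2+(1-\eta)z^3+(1+3\eta)\epsilon^2z+O(q^2)\,.
\]
In particular $h\geq q$. With $g:=\eta z-4\eta\epsilon^2z/q=O(z)$, we can write
\[
h=q\big(1+z-g+O(q)\big)\qquad\text{and}\qquad\Phi_\epsilon'(z)=\frac{1+g}q\,.
\]
The functions $1/q$ and $g/q$ are smooth in $(z,\epsilon)\neq(0,0)$ and homogeneous of degrees $-2$ and $-1$. Consequently $\Phi_\epsilon''(z)=-2z/q^2+O(q^{-1})$ and $\Phi_\epsilon'''(z)=O(q^{-2}+q^{-3/2})$ for all $z\geq0$. The last bound decreases in $z$, so its value at $z$ applies on all of $[z,z+h]$. Using $z^2\leq q\leq2$, the three terms of Taylor's formula give
\[
\Phi_\epsilon(z+h)-\Phi_\epsilon(z)\,=\,\big(1+z+O(q)\big)+\big(-z+O(q)\big)+O(q)\,=\,1+O(q)\,,
\]
which implies~\eqref{Step}.

\medskip
\noindent\textit{(B) Summing the steps:} Take $\beta=\beta_{n,r}$ with $n$ large, and set $z_k:=\kappa^{-2}\varrho_k(\beta_{n,r})$. The left side of~\eqref{VScale} is $\pi/(2\epsilon)$, so $\log\epsilon=\log\frac\pi2-\log n+o(1)$. By the definition of $\varsigma$,
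\[
\Phi_\epsilon(0)\,=\,-\frac\pi{2\epsilon}+\eta\log\epsilon+2\eta\,=\,r-n+o(1)\,.
\]
Let $\ell$ be the first index with $z_\ell>1$; it exists because $h\geq\epsilon^2$. The errors in~\eqref{Step} telescope along the increasing sequence $(z_k)$, and we obtain
\begin{equation}\label{Sum}
\Phi_\epsilon(z_k)\,=\,r-n+k+O(z_k)+o(1)\qquad\text{for }0\leq k\leq\ell\,,
\end{equation}
where the $o(1)$ term does not depend on $k$. For $z>0$, the first term of $\Phi_\epsilon(z)$ equals $-\epsilon^{-1}\arctan(\epsilon/z)$. Hence
\begin{equation}\label{PhiLimit}
\Phi_\epsilon(z)\longrightarrow-\frac1z+\eta\log z\qquad\text{as }\epsilon\downarrow0\text{, locally uniformly on }(0,\infty)\,.
\end{equation}
Since $1<z_\ell=O(1)$, we have $\Phi_\epsilon(z_\ell)=O(1)$. By~\eqref{Sum}, there is then a constant $t_0$, depending only on $b$, such that $\ell>n-r-t_0$ for all large $n$.

Fix $j\in\N_0$ with $t:=j-r\geq t_0$. For large $n$ we have $n-j<\ell$, so $z_{n-j}\leq1$ and~\eqref{Sum} holds at $k=n-j$. Let $z_*$ be any subsequential limit of $z_{n-j}$ as $n\uparrow\infty$. The values $\Phi_\epsilon(z_{n-j})$ stay bounded, whereas $\Phi_\epsilon(z)\leq\frac\eta2\log q+2\eta$; this rules out $z_*=0$. By~\eqref{Sum} and~\eqref{PhiLimit}, the number $u:=1/z_*\geq1$ satisfies
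\[
u+\eta\log u\,=\,t+O(1/u)\,.
\]
For large $t$, this gives first $u\leq t+O(1)$, then $u=t+O(\log t)$, and finally
\begin{equation}\label{Recip}
\frac1{z_*}\,=\,t-\eta\log t+O\Big(\frac{\log t}t\Big)\,.
\end{equation}

\noindent\textit{(C) Identifying the limit:} Call a sequence $(x_j)_{j\in\N_0}$ in $(0,\infty)$ \textit{$r$-admissible} if
\[
x_j=M(x_{j+1})\ \text{ for all }j\qquad\text{and}\qquad\frac{\kappa^2}{x_j}=j-r-\eta\log j+o(1)\ \text{ as }j\uparrow\infty\,.
\]
There is at most one such sequence. Indeed, the arithmetic--geometric mean inequality gives
\[
\frac{M(x)}x\,=\,\frac1b\sum_{0\leq i\leq b-1}(1+x)^i\,\geq\,(1+x)^{(b-1)/2}\,=\,\sqrt{M'(x)}\qquad\text{for }x>0\,.
\]
Integrating $M'(x)/M(x)^2\leq x^{-2}$ yields $|1/M(x)-1/M(y)|\leq|1/x-1/y|$. So for two $r$-admissible sequences, $|1/x_j-1/y_j|$ is nondecreasing in $j$ and tends to $0$, and hence vanishes identically.

Now consider the sequences $\liminf_n\varrho_{n-j}(\beta_{n,r})$ and $\limsup_n\varrho_{n-j}(\beta_{n,r})$, indexed by $j$. Both satisfy $x_j=M(x_{j+1})$ in $[0,\infty]$ by~\eqref{VarRec}, because $V\to0$ and $M$ is continuous and increasing. By part (B), their terms are positive and finite for large $j$, and therefore for all $j$. By~\eqref{Recip}, both are $r$-admissible. They must coincide, so $\varrho_{n-j}(\beta_{n,r})\to x_j$, where $(x_j)$ is the unique $r$-admissible sequence.

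Define $R(r):=x_0$. Since $(x_{j+1})_j$ is $(r-1)$-admissible, we have $x_j=R(r-j)$ and $R(r)=M(R(r-1))$. Taking reciprocals in~\eqref{Recip} with $j=0$ gives the asymptotics in~\eqref{RProp}. Conversely, if $\widetilde R$ satisfies~\eqref{RProp}, then $(\widetilde R(r-j))_j$ is $r$-admissible, and so $\widetilde R=R$. Finally, \eqref{RProp} shows that $R$ is bounded away from zero on some interval of length one. As $M(x)\geq x+x^2/\kappa^2$, it follows that $R(r)\to\infty$ when $r\uparrow\infty$.
\end{proof}

\subsection{Proof of Lemma~\ref{LemCum}}

\begin{proof}
\textit{(A) The action of $\T$ on cumulants:} Let $X$ have mean one and finite moments, and abbreviate $c_\ell=c_\ell(X)$. If $Z$ is a product of $b$ independent copies of $X$, then
\[
\E[Z^m]\,=\,\E[X^m]^b\,=\sum_{\sigma_1,\ldots,\sigma_b}c_{\sigma_1}(X)\cdots c_{\sigma_b}(X)\,,
\]
where each $\sigma_j$ runs over the partitions of $\{1,\ldots,m\}$. Given such a tuple, link two elements of $\{1,\ldots,m\}$ when they share a block of some $\sigma_j$. The sum over tuples with prescribed connected components factors over those components. Comparing with~\eqref{Cumulant}, we see that $c_m(Z)$ is the sum over the connected tuples. Also, $c_m(\T X)=b^{1-m}c_m(Z)$.

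Assign to $c_\ell$ the \textit{weight} $\ell-1$, and let weights add under multiplication. A block of size $\ell$ lowers the number of components by at most $\ell-1$, so the term of a connected tuple has weight at least $m-1$. Let $m\geq3$. If a term of weight exactly $m-1$ contains $c_m$, then one $\sigma_j$ is a single block and the others consist of singletons; there are $b$ such tuples. Since $c_1=1$, we conclude that
\begin{equation}\label{CumRec}
c_m(\T X)\,=\,b^{2-m}c_m+P_m(c_2,\ldots,c_{m-1})+Q_m(c_2,\ldots,c_m)\,.
\end{equation}
Here $P_m$ and $Q_m$ are polynomials with nonnegative coefficients, the monomials of $P_m$ have weight $m-1$, and those of $Q_m$ have weight at least $m$.

By~\eqref{Rec}, $c_m(W_{i+1}(\beta))$ is a fixed polynomial in the first $m$ cumulants of $W_i(\beta)$ and the first $m$ moments of $\xi$. It reduces to $c_m(\T W_i(\beta))$ when those moments are set to $1$. Therefore
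\begin{equation}\label{Perturb}
c_m\big(W_{i+1}(\beta)\big)\,=\,c_m\big(\T W_i(\beta)\big)+o(1)\qquad\text{as }\beta\downarrow0\,,
\end{equation}
uniformly over all $i$ for which the first $m$ cumulants of $W_i(\beta)$ lie in a given bounded set.

\medskip
\noindent\textit{(B) The induction:} For $m=2$, take $C_2=\delta_2=1$. Let $m\geq3$, and assume the lemma for all smaller orders. Put
\[
L:=1+P_m(C_2,\ldots,C_{m-1})\,,\qquad C_m:=4L\,,
\]
and choose $\delta_m\in(0,\delta_{m-1}]$ so that $\delta_mQ_m(C_2,\ldots,C_m)\leq1$. Fix $\delta\in(0,\delta_m]$, and suppose that $\beta$ is small and $\varrho_k(\beta)\leq\delta$. Then $\varrho_i(\beta)\leq\delta$ for every $i\leq k$, so the bounds of orders $2,\ldots,m-1$ hold at all these indices.

The bound of order $m$ holds at $i=0$, since $W_0(\beta)=1$. If it holds at some $i<k$, then \eqref{CumRec}, \eqref{Perturb}, and $b^{2-m}\leq\frac12$ give
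\[
\big|c_m\big(W_{i+1}(\beta)\big)\big|\,\leq\,\big(2L+(L-1)+1\big)\delta^{m-1}+o(1)\,\leq\,4L\delta^{m-1}\,,
\]
provided $\beta$ is below a threshold independent of $i$ and $k$. The bound thus propagates to $i=k$.
\end{proof}

\subsection{Proof of Lemma~\ref{LemUnique}}

\begin{proof}
Set
\[
d_j:=\sup_{t\neq0}\frac{\big|\E[e^{\ii tY_j}]-\E[e^{\ii tY_j'}]\big|}{|t|^3}\qquad\text{and}\qquad K_j:=\max\big(\E|Y_j|^3,\,\E|Y_j'|^3\big)\,.
\]
We have $K_j\to1$, and every $K_j$ is finite because $\T$ preserves finite moments. The first two moments of $Y_j$ and $Y_j'$ agree, so Taylor's formula gives $d_j\leq K_j/3$. In particular, $(d_j)$ is bounded.

For $j\geq1$, pass from $\T Y_j$ to $\T Y_j'$ by replacing the $b^2$ independent inputs one at a time. As a function of the input $y$ being replaced, the output has the form $Uy+S$. The pair $(U,S)$ is independent of that input, and $U$ is $b^{-1}$ times the product of the other $b-1$ inputs on the same branch. Conditioning on $(U,S)$, we find that one replacement changes the characteristic function at $t$ by at most
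\[
d_j\,\E|tU|^3\,\leq\,d_j\,|t|^3\,b^{-3}K_j^{b-1}\,.
\]
Summing over the $b^2$ replacements yields
\[
d_{j-1}\,\leq\,\frac{K_j^{b-1}}b\,d_j\,.
\]
The factor on the right tends to $1/b\leq\frac12$ as $j\uparrow\infty$. Since $(d_j)$ is bounded, iterating this inequality shows that $d_j=0$ for every $j$. Hence $Y_j$ and $Y_j'$ have the same characteristic function.
\end{proof}

\end{document}
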